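\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\rule{1ex}{1.4ex}\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
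\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Mlb}{{\overset{\frown}{M}}{}^{[g]}_{L(\ell,0)}}
\newcommand{\Mgr}{\widetilde{M}^{[g]}_{L(\ell,0)}}

\title{\bf Twisted modules for affine vertex operator algebras
at admissible levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the universal lower-bounded and grading-restricted generalized
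twisted modules for a simple affine vertex operator algebra, for every
admissible level and every automorphism. The main step is to classify the
highest weight modules for a twisted affine Lie algebra which are twisted
modules for this vertex operator algebra. This extends Arakawa's theorem to
outer automorphisms and proves the semisimplicity conjectured by Kanade.
We also prove that every lower-bounded twisted module is determined by a
module for an explicit finite product of simple associative algebras.
\end{abstract}

\section{Introduction}

In \cite{H2}, Huang presented the universal lower-bounded and
grading-restricted generalized twisted modules for a simple affine vertex
operator algebra of positive integral level as quotients of induced modules.
In this paper we determine these quotients, and the structure of all
lower-bounded generalized twisted modules, at every admissible level.

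Let $\g$ be a finite-dimensional complex simple Lie algebra with dual Coxeter
number $h^{\vee}$. Let $M(\ell,0)$ be the universal affine vertex operator
algebra of level $\ell$ and $L(\ell,0)$ its simple quotient. Write an
admissible level in the sense of Kac and Wakimoto \cite{KW1} as
$\ell=-h^{\vee}+p/q$ in lowest terms. The nonnegative integral levels are those
with $q=1$. Let $g$ be an automorphism of $\g$. It may be outer, of infinite
order or nonsemisimple.

For $q=1$, the irreducible $g$-twisted $L(\ell,0)$-modules were classified,
and complete reducibility was proved, by Li \cite{Li} for $g$ of finite order
and by Yang \cite{Y} for general $g$. These results and
\cite[Theorem 5.9]{H2} rest on the explicit generator
$e_{\theta}(-1)^{\ell+1}\one$ of the maximal ideal of $M(\ell,0)$. For $q>1$
the generator is much less accessible. Arakawa \cite{A2} classified the
untwisted highest weight modules at all admissible levels and proved the
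conjecture of Adamovi\'c and Milas \cite{AM} that $L(\ell,0)$ is rational in
the category $\cO$. Arakawa and van Ekeren \cite{AvE} then showed that the Zhu
algebra of $L(\ell,0)$ is a product of simple algebras. For outer
automorphisms, Kanade \cite{Kan} treated $\g=\fsl_{2N+1}$ at the level
$-N-\frac12$ using explicit singular vectors. He conjectured that, for every
twisted affine Lie algebra and every admissible level, the twisted
$L(\ell,0)$-modules in $\cO$ form a semisimple category with finitely many
irreducible objects.

We prove this conjecture and find the irreducible objects (Theorem
\ref{classification} and Corollary \ref{category-O}). An irreducible module of
level $\ell$ with highest weight $\lambda$ for a twisted affine Kac--Moody
algebra is a twisted $L(\ell,0)$-module if and only if $\lambda$ is regular
dominant and $q\lambda$ is integral, with one modification: in type
$A_{2N}^{(2)}$ with $q$ even, the label of $q\lambda$ at the longest simple
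root must instead lie in $\frac12+\Z$.

We then let $g$ be arbitrary. We show that the vectors annihilated by the
positive part of the twisted affine Lie algebra form a module for an explicit
finite product of simple algebras, and that taking these vectors is an
equivalence of categories (Theorems \ref{zhu} and \ref{equivalence}).
Both universal modules of \cite{H2} are thereby determined (Theorem
\ref{main}). In particular, the grading-restricted one is a direct sum of
irreducible modules with explicit multiplicities. For $g=1$, Theorem \ref{zhu}
is \cite[Theorem 3.4]{AvE}, and the restriction of Theorem \ref{equivalence} to
$\cO$ follows from \cite{A2} (see also \cite{AL}). Theorem \ref{equivalence}
itself assumes nothing about the action of a Cartan subalgebra.

From Arakawa's proof we take two ideas: nonintegral reflections, and reduction
to rank one by semi-infinite cohomology. The twisted case raises two further
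problems. One is to show that the expected modules exist. The other is that the
reduction ends not only in $A_{1}^{(1)}$ but also in $A_{2}^{(2)}$. We solve both
by changing the level. Tensor products of admissible and integrable modules
were studied in \cite{KW2}, and translation functors at a fixed level were used
to construct untwisted $L(\ell,0)$-modules in \cite{FM}. We show that a module
is a twisted module for the simple vertex operator algebra {\it if and only if}
its tensor product with an integrable module is one. Existence then reduces to
a classical branching problem. In type $A_{2}^{(2)}$, a single unexpected module
would produce more modules than the degree of the singular vector allows.

Section 2 contains the facts on twisted affine Lie algebras that we need.
In Section 3 we change the automorphism and the level of a twisted module.
Highest weight twisted $L(\ell,0)$-modules are classified in Section 4.
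Lower-bounded and grading-restricted modules are treated in Section 5.

\section{Twisted affine Lie algebras and their weights}

Fix a Cartan subalgebra $\mathfrak{h}$ and simple roots of $\g$. Let $\theta$ be
the highest root and normalize the invariant form by $(\theta,\theta)=2$.
We write $\N$ for the set of nonnegative integers.

Let $g=g_{s}e^{2\pi\ii\cN_{g}}$ be the Jordan decomposition of an automorphism
of $\g$, with $\cN_{g}$ nilpotent. The Lie algebra $\hg^{[g]}$ is spanned by a
central element $\bk$ and elements $a(n)$, where $n\in\C$, $a\in\g$ and
$g_{s}a=e^{2\pi\ii n}a$. Its bracket is
$$[a(m),b(n)]=[a,b](m+n)+\delta_{m+n,0}((m+\cN_{g})a,b)\bk .$$
Let $\hg^{[g]}_{\pm}$ be the span of the $a(n)$ with $\pm\Re(n)>0$, and let
$\hg^{[g]}_{0}$ be the span of $\bk$ and the $a(n)$ with $\Re(n)=0$.
We omit the superscript when $g=1$.

Let $\mu$ be a diagram automorphism, possibly trivial. Put
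$\ft=\mathfrak{h}^{\mu}$ and $\hat{\ft}=\ft\oplus\C\bk$, and define $d$ by
$[d,a(n)]=na(n)$. Then $\hg^{[\mu]}\oplus\C d$ is an affine Kac--Moody algebra
\cite[Chapters 7 and 8]{K}. We index its simple roots $\alpha_{i}$ and
Chevalley generators $e_{i},f_{i}$ by $I=\{0,\dots,N\}$, so that
$\alpha_{1},\dots,\alpha_{N}$ are the simple roots of $\g^{\mu}$.
We have $e_{i}=E_{i}(\alpha_{i}(d))$ and $f_{i}=F_{i}(-\alpha_{i}(d))$ for an
$\fsl_{2}$-triple $E_{i},H_{i},F_{i}$ in $\g$. Moreover,
$\bk=\sum_{i}a_{i}^{\vee}\alpha_{i}^{\vee}$ and $\sum_{i}a_{i}^{\vee}=h^{\vee}$.

A {\it weight} is an element $\lambda\in\hat{\ft}^{*}$. Its {\it labels} are
$\lambda_{i}=\lambda(\alpha_{i}^{\vee})$ and its level is $\lambda(\bk)$.
Let $P$ and $P_{+}$ be the sets of weights with labels in $\Z$ and in $\N$.
Let $\Lambda_{i}$ be the fundamental weights, $\rho=\sum_{i}\Lambda_{i}$, and
$\varpi$ the weight of level $1$ vanishing on $\ft$. We have
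$\varpi=\Lambda_{0}$ except in type $A_{2N}^{(2)}$. In that type our numbering
is the reverse of the one in \cite{K}: $\g^{\mu}=\fso_{2N+1}$, the weight
$\Lambda_{N}$ has level $1$, and
$\lambda=\ell\varpi+\sum_{i}x_{i}\epsilon_{i}$ has the labels
\begin{equation}\label{coordinates}
\lambda_{0}=\ell/2-x_{1},\qquad
\lambda_{i}=x_{i}-x_{i+1}\quad(0<i<N),\qquad \lambda_{N}=2x_{N}.
\end{equation}

Let $\cW$ be the Weyl group and put $w\cdot\lambda=w(\lambda+\rho)-\rho$.
A real root $\beta$ is {\it integral} for $\lambda$ if
$\lambda(\beta^{\vee})\in\Z$. The reflections in these roots generate a group
$\cW(\lambda)$. We call $\lambda$ {\it regular dominant} if
$$(\lambda+\rho)(\beta^{\vee})\notin-\N
\quad\text{for every positive real root }\beta .$$
In this case $w\cdot\lambda$ is not regular dominant for
$1\ne w\in\cW(\lambda)$, and $\lambda+\Lambda$ is regular dominant for
$\Lambda\in P_{+}$. A regular dominant weight of level different from
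$-h^{\vee}$ is {\it admissible} if its integral coroots span $\hat{\ft}$.

The level $\ell$ is {\it admissible} if $\ell\Lambda_{0}$ is an admissible
weight of the untwisted algebra $\hg$. We then write
$$\kappa=\ell+h^{\vee}=p/q$$
with $p,q$ coprime positive integers. For $m\in\N$, the level $\ell+m$ is also
admissible, with the same $q$. If $\g$ is simply laced, as it is when
$\mu\ne1$, admissibility means $p\ge h^{\vee}$.

\begin{defn}\label{P-def}
{\rm Let $\ell$ be admissible. For $\mu\ne1$, let $\cP_{\ell}^{\mu}$ be the set
of regular dominant weights $\lambda$ of level $\ell$ such that
\begin{equation}\label{congruence}
q\lambda_{i}\in\Z\quad(1\le i\le N),\qquad
q\lambda_{0}\in\begin{cases}\frac{q-1}{2}+\Z&\text{in type }A_{2N}^{(2)},\\
\Z&\text{otherwise.}\end{cases}
\end{equation}
For $\mu=1$, let $\cP_{\ell}^{\mu}$ be the set of admissible weights of level
$\ell$ whose integral root system is isomorphic to that of $\ell\Lambda_{0}$.}
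\end{defn}

For a proper subset $S\subset I$, give $e_{i}$ degree $0$ if $i\in S$ and
degree $1$ otherwise, and give $f_{i}$ the opposite degree. The negative, zero
and positive parts give a decomposition
$\hg^{[\mu]}=\fu_{S}^{-}\oplus\fl_{S}\oplus\fu_{S}^{+}$, where $\fl_{S}$ is
finite-dimensional and reductive. Put $\fn_{\pm}=\fu_{\emptyset}^{\pm}$.
We write $M(\lambda)$ and $L(\lambda)$ for the Verma module and the irreducible
module for $\hg^{[\mu]}$ with highest weight vector $v_{\lambda}$. The
corresponding $\fl_{S}$-modules are $M_{S}(\lambda)$ and $L_{S}(\lambda)$.

When we use the category $\cO$, we extend weights to $d$. Let $\cO_{\lambda}$
consist of the modules in $\cO$ whose irreducible subquotients have highest
weights in $\cW(\lambda)\cdot\lambda$. Away from the level $-h^{\vee}$, we have
$M(\lambda)\in\cO_{\lambda}$, and each module in $\cO$ is the direct sum of its
components in these subcategories \cite{KK,DGK}. The next lemma is a form of
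Jantzen's translation principle \cite{J,DGK}.

\begin{lemma}\label{jantzen}
Let $\lambda$ be regular dominant, of real level greater than $-h^{\vee}$, and
let $\Lambda\in P_{+}$.
\begin{enumerate}
\item For $w\in\cW(\lambda)$, the module $L(w\cdot(\lambda+\Lambda))$ is a
direct summand of $L(w\cdot\lambda)\otimes L(\Lambda)$.
\item A nonzero quotient $X$ of $M(\lambda)$ is irreducible if and only if the
submodule of $X\otimes L(\Lambda)$ generated by
$v_{\lambda}\otimes v_{\Lambda}$ is irreducible.
\end{enumerate}
\end{lemma}
\pf
For $X\in\cO_{\lambda}$, let $\Theta X$ be the component of
$X\otimes L(\Lambda)$ in $\cO_{\lambda+\Lambda}$. The functor $\Theta$ is exact.
Suppose that $y\cdot\lambda+\nu=w\cdot(\lambda+\Lambda)$, where
$y,w\in\cW(\lambda)$ and $\nu$ is a weight of $L(\Lambda)$. Then
$$(\lambda-w^{-1}y\cdot\lambda)+(\Lambda-w^{-1}\nu)=0 .$$
Both terms lie in $\sum_{i}\N\alpha_{i}$, so $y=w$ and $\nu=w\Lambda$. Hence
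$$\ch X=\sum_{w}c_{w}\ch M(w\cdot\lambda)\quad\text{implies}\quad
\ch\Theta X=\sum_{w}c_{w}\ch M(w\cdot(\lambda+\Lambda)).$$
In particular $\Theta X\ne0$ if $X\ne0$. Since
$M(w\cdot\lambda)\otimes L(\Lambda)$ is free over $U(\fn_{-})$, each of its
singular vectors generates a Verma module. Thus
$\Theta M(w\cdot\lambda)\cong M(w\cdot(\lambda+\Lambda))$, and
$\Theta L(w\cdot\lambda)$ is a nonzero highest weight module. The contravariant
form of $L(w\cdot\lambda)\otimes L(\Lambda)$ is nondegenerate, and different
components are orthogonal. So $\Theta L(w\cdot\lambda)$ has a nondegenerate
contravariant form and is irreducible. This proves Part 1.

The submodule in Part 2 is $\Theta X$, because $v_{\lambda}\otimes v_{\Lambda}$
generates $\Theta M(\lambda)$. Now $\Theta$ is exact, preserves irreducibility
and kills no nonzero module. Part 2 follows.
\epfv

\section{Twisted modules for affine vertex operator algebras}

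From now on all levels of vertex operator algebras are admissible. Let
$J(\ell,0)$ be the maximal proper ideal of $M(\ell,0)$.

A {\it weak $g$-twisted module} is a twisted module in the sense of \cite{B};
no grading is required. We use the sign conventions of \cite{H2}. A weak module
is a {\it lower-bounded generalized} module if it is the direct sum of the
generalized eigenspaces of $L(0)$ and the real parts of the eigenvalues are
bounded below. It is {\it grading restricted} if these spaces are also
finite-dimensional. In \cite{H2} a module carries a compatible action of $g$ as
well. Such an action always exists on a generalized module, namely
$e^{-2\pi\ii L(0)}$, and we do not regard it as part of the structure.

Weak $g$-twisted $M(\ell,0)$-modules are the same as restricted
$\hg^{[g]}$-modules of level $\ell$ (\cite{Li}, \cite[Theorem 6.3]{B}). Here
$a(x)=\sum_{n}a(n)x^{-n-1}$ is the part of $Y(a(-1)\one,x)$ free of $\log x$.
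We say that such a module {\it descends} if $Y(v,x)=0$ for all
$v\in J(\ell,0)$, that is, if it is a weak $g$-twisted $L(\ell,0)$-module.

On any weak twisted module, for $K$ large,
$(x_{1}-x)^{K}[Y(u,x_{1}),Y(v,x)]=0$ and
\begin{equation}\label{product}
x_{0}^{K}Y(Y(u,x_{0})v,x)
=\bigl((x_{1}-x)^{K}Y(u,x_{1})Y(v,x)\bigr)\big|_{x_{1}=x+x_{0}} .
\end{equation}
We shall use three standard consequences.
\begin{enumerate}
\item[(V1)] The annihilator $\{v\mid Y(v,x)=0\}$ is an ideal.
\item[(V2)] For fixed $v$, the vectors $w$ with $Y(v,x)w=0$ form a submodule.
Indeed, $(x_{1}-x)^{K}Y(v,x)Y(u,x_{1})w=0$, and the first factor can be
cancelled because $Y(u,x_{1})w$ is lower truncated.
\item[(V3)] Let $g$ have finite order and let
$v=a_{1}(-n_{1}-1)\cdots a_{s}(-n_{s}-1)\one$, where $n_{j}\in\N$ and the
$a_{j}$ are eigenvectors of $g$. Then $Y(v,x)$ is the normally ordered product
of the series $\partial_{x}^{n_{j}}a_{j}(x)/n_{j}!$, plus a combination of such
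products with fewer factors whose coefficients lie in $\C[x^{-1}]$ and do not
depend on the module. The coefficient of $x^{-k-\mathrm{wt}\,v}$ involves only
products of modes whose indices have sum $k$.
\end{enumerate}

\subsection{Changing the automorphism}

The following proposition assembles known facts from \cite{K,Li,H1,B}.

\begin{prop}\label{reduction}
For each automorphism $g$ there are a diagram automorphism $\mu$, a proper
subset $S\subset I$ and an isomorphism $\phi:\hg^{[g]}\to\hg^{[\mu]}$ fixing
$\bk$, such that $\phi(\hg^{[g]}_{\pm})=\fu_{S}^{\pm}$ and
$\phi(\hg^{[g]}_{0})=\fl_{S}$. A restricted $\hg^{[\mu]}$-module of level $\ell$
descends if and only if its pullback by $\phi$ does. Each pair $(\mu,S)$ arises
from an automorphism $\sigma_{S}$ of finite order.
\end{prop}
\pf
We may conjugate $g$, since automorphisms preserve $J(\ell,0)$. By
\cite[Propositions 5.3 and 5.4]{H2}, we may then assume that
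$g_{s}=\mu e^{2\pi\ii\ad h}$ with $h\in\ft$, and that $\cN_{g}=\ad y$ with $y$
fixed by $g_{s}$. Write $h=h'+cH_{i}$ with $\alpha_{i}(d+h')=0$. The
automorphism $e^{\ad E_{i}}e^{-\ad F_{i}}e^{\ad E_{i}}$ commutes with
$\mu e^{2\pi\ii\ad h'}$ and sends $H_{i}$ to $-H_{i}$. Conjugation by it
therefore replaces $d+h$ by $s_{i}(d+h)$, modulo $\C\bk$. So we may assume that
$\Re\,\alpha_{i}(d+h)\ge0$ for all $i$. Let $S$ be the set of $i$ for which
equality holds. For $a\in\g$ with $\mu a=e^{2\pi\ii m}a$ and $[h,a]=ca$, put
$$\phi(a(m+c))=a(m)-\delta_{m+c,0}(h+y,a)\bk .$$
Invariance of the form shows that $\phi$ is a Lie algebra isomorphism. It sends
$a(n)$ into the $n$-eigenspace of $\ad(d+h)$, so it matches the two
decompositions.

For $u\in\g$, consider Li's operator
$\Delta(u,x)=x^{u(0)}\exp\bigl(-\sum_{n\ge1}u(n)(-x)^{-n}/n\bigr)$.
It satisfies
$\Delta(u,x)Y(v,x_{0})=Y(\Delta(u,x+x_{0})v,x_{0})\Delta(u,x)$ \cite{Li,H1}.
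By this identity and (\ref{product}), if $Y$ is a weak $\sigma$-twisted module
structure and $\sigma u=u$, then $Y(\Delta(-u,x)\,\cdot\,,x)$ is a weak
$\sigma e^{2\pi\ii\ad u}$-twisted one. Apply this first with $u=h$ and then
with $u=y$. The effect on the modes $a(n)$ is pullback by $\phi$. Since
$\Delta(\pm u,x)$ are mutually inverse and preserve $J(\ell,0)$, the second
assertion follows.

Finally, choose $h\in\ft$ so that $\alpha_{i}(d+h)$ is $0$ for $i\in S$ and has
a common value $1/t$ for $i\notin S$. Then $t$ is a positive integer, and
$\sigma_{S}=\mu e^{2\pi\ii\ad h}$ is the automorphism of order $t$ with Kac
coordinates $0$ on $S$ and $1$ elsewhere \cite[Theorem 8.6]{K}.
\epfv

We identify $\hg^{[g]}$-modules with $\hg^{[\mu]}$-modules through $\phi$.
Let $\cD_{\ell}$ be the set of weights $\lambda$ of level $\ell$ such that
$L(\lambda)$ descends. Let $\cD$ be the union of these sets over all admissible
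levels.

\subsection{Induced modules}

Put $U_{S}=U(\fl_{S})/(\bk-\ell)$. For a module $W$ of level $\ell$, let
$\Omega_{S}(W)$ be the $U_{S}$-module of vectors annihilated by $\fu_{S}^{+}$.
For a $U_{S}$-module $T$, let $\fu_{S}^{+}$ act as zero and put
$$\Ind_{S}(T)=U(\hg^{[\mu]})\otimes_{U(\fl_{S}\oplus\fu_{S}^{+})}T .$$
This module is $\N$-graded, with $U(\fu_{S}^{-})_{-n}\otimes T$ in degree $n$.
Let $\mathcal{F}_{S}(T)$ be its largest descending quotient. For descending $W$
we have
\begin{equation}\label{adjunction}
\Hom(\mathcal{F}_{S}(T),W)=\Hom_{U_{S}}(T,\Omega_{S}(W)).
\end{equation}
The next lemma is all that we need from the theory of twisted Zhu algebras
\cite{DLM}.

\begin{lemma}\label{ideal}
There is a two-sided ideal $\cI_{S}\subset U_{S}$ with the following properties.
\begin{enumerate}
\item $\mathcal{F}_{S}(T)=\mathcal{F}_{S}(U_{S})\otimes_{U_{S}}T$ is graded, and
its part of degree $0$ is $T/\cI_{S}T$.
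\item If $W$ descends, then $\cI_{S}$ annihilates $\Omega_{S}(W)$.
\item A weight $\lambda$ of level $\ell$ is in $\cD$ if and only if
$\cI_{S}L_{S}(\lambda)=0$.
\end{enumerate}
\end{lemma}
\pf
View $\Ind_{S}(T)=\Ind_{S}(U_{S})\otimes_{U_{S}}T$ as a $\sigma_{S}$-twisted
module. The kernel of the map to $\mathcal{F}_{S}(T)$ is generated by the images
of the coefficients of $Y(v,x)$, for homogeneous $v\in J(\ell,0)$. By (V3),
these operators are homogeneous and act through the first tensor factor. Define
$\cI_{S}$ to be the part of degree $0$ of this kernel for $T=U_{S}$. Part 1
follows. Part 2 follows from Part 1 and (\ref{adjunction}) with
$T=\Omega_{S}(W)$. Since $\Omega_{S}(L(\lambda))=L_{S}(\lambda)$, Part 2 gives
one implication of Part 3. Conversely, if $\cI_{S}L_{S}(\lambda)=0$, then
$\mathcal{F}_{S}(L_{S}(\lambda))$ is a nonzero highest weight module and has
$L(\lambda)$ as a quotient.
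\epfv

The untwisted analogue of the following lemma is used in \cite{A2}.

\begin{lemma}\label{reflection}
If $\lambda\in\cD$ and $\lambda_{i}\notin\Z$, then $s_{i}\cdot\lambda\in\cD$.
\end{lemma}
\pf
For $S=\{i\}$, the modules $L_{S}(\lambda)$ and $L_{S}(s_{i}\cdot\lambda)$ are
Verma modules with the same central character. They have the same annihilator
\cite[8.4.3]{Di}, so Lemma \ref{ideal} applies.
\epfv

\subsection{Changing the level}

\begin{prop}\label{translation}
Let $\ell$ be admissible and let $\Lambda\in P_{+}$.
\begin{enumerate}
\item A restricted module $W$ of level $\ell$ descends if and only if
$W\otimes L(\Lambda)$ descends. In particular, $\cD+P_{+}\subset\cD$.
\item Let $\lambda$ be regular dominant of level $\ell$ and let
$w\in\cW(\lambda)$. Then $w\cdot\lambda\in\cD$ if and only if
$w\cdot(\lambda+\Lambda)\in\cD$.
\end{enumerate}
\end{prop}
\pf
Let $m$ be the level of $\Lambda$. By \cite[Section 5]{Li}, $L(\Lambda)$ is a
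$\mu$-twisted $L(m,0)$-module. Assume that $W\ne0$, and let $V$ be the quotient
of $M(\ell,0)$ by the annihilator of $W$. Then $W\otimes L(\Lambda)$ is a
twisted $V\otimes L(m,0)$-module. Since $L(m,0)$ is irreducible, every ideal of
$V\otimes L(m,0)$ has the form $V'\otimes L(m,0)$. By (V1), it follows that
$V\otimes L(m,0)$ acts faithfully.

The algebra $M(\ell+m,0)$ acts on $W\otimes L(\Lambda)$ through the diagonal
homomorphism to $V\otimes L(m,0)$. The image of this homomorphism is the
$\hg$-submodule generated by $\one\otimes\one$. So $W\otimes L(\Lambda)$
descends if and only if this submodule is irreducible. By Part 2 of Lemma
\ref{jantzen}, applied to the weights $\ell\Lambda_{0}$ and $m\Lambda_{0}$ of
the untwisted algebra, this holds if and only if $V=L(\ell,0)$. Since
$L(\lambda+\Lambda)$ is a subquotient of $L(\lambda)\otimes L(\Lambda)$, Part 1
is proved.

For Part 2, take $W=L(w\cdot\lambda)$. By Lemma \ref{jantzen},
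$L(w\cdot(\lambda+\Lambda))$ is a submodule of $W\otimes L(\Lambda)$, so it
descends if $W$ does. Conversely, suppose that it descends. For
$v\in J(\ell+m,0)$, the series $Y(v,x)$ then annihilates a nonzero vector of the
irreducible $V\otimes L(m,0)$-module $W\otimes L(\Lambda)$. By (V2),
$Y(v,x)=0$. By Part 1, $W$ descends.
\epfv

For a regular dominant weight $\lambda$ of admissible level, put
$$D(\lambda)=\{w\in\cW(\lambda)\mid w\cdot\lambda\in\cD\}.$$

\begin{cor}\label{orbit}
Let $\lambda$ and $\lambda'$ have admissible levels. Assume that $\lambda'$ is
regular dominant and lies in $\cW\lambda+P$.
\begin{enumerate}
\item If $\lambda$ is regular dominant, then some group isomorphism
$\cW(\lambda)\to\cW(\lambda')$ maps $D(\lambda)$ onto $D(\lambda')$.
\item If $\lambda\in\cD$, then $\lambda'\in\cD$.
\end{enumerate}
\end{cor}
\pf
In Part 1, suppose first that $\lambda'\in\lambda+P$. Then
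$\lambda+\Lambda=\lambda'+\Lambda'$ for some $\Lambda,\Lambda'\in P_{+}$, and
$D(\lambda)=D(\lambda')$ by Proposition \ref{translation}. Any weight becomes
regular dominant after adding a large multiple of $\rho$. By induction on the
length in $\cW$, it is therefore enough to treat one $\lambda'$ in
$s_{i}\lambda+P$. If $\lambda_{i}\in\Z$, take $\lambda'=\lambda$. Otherwise take
$\lambda'=s_{i}\cdot\lambda$, which is regular dominant because $s_{i}$ permutes
the positive roots other than $\alpha_{i}$. Lemma \ref{reflection}, applied to
the weights $w\cdot\lambda$, gives $D(\lambda')=s_{i}D(\lambda)s_{i}$.

For Part 2, apply Part 1 to $\lambda+m\rho\in\cD$ with $m$ large.
\epfv

\section{Highest weight twisted $L(\ell,0)$-modules}

Until Theorem \ref{classification} we assume that $\mu\ne1$.

\subsection{Existence}

Put $n=p-h^{\vee}+1$. By \cite{KW1}, $J(\ell,0)$ is generated by an irreducible
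$\g$-submodule $E$ which has highest weight $n\theta$, has conformal weight
$nq$ and is annihilated by $\hg_{+}$. For $v\in E$ and $\lambda$ of level
$\ell$, let $f_{v}(\lambda)x^{-nq}$ be the coefficient of $v_{\lambda}$ in
$Y(v,x)v_{\lambda}$. It is the same in $M(\lambda)$ and in $L(\lambda)$.

\begin{lemma}\label{polynomials}
The set $\cD_{\ell}$ is the set of common zeros of the functions $f_{v}$,
$v\in E$. These are polynomials of degree at most $nq$, and they are not all
zero.
\end{lemma}
\pf
Since $\hg_{+}E=0$, the commutator formula gives
\begin{equation}\label{primary}
[a(m),Y(v,x)]=x^{m}Y(a(0)v,x),\qquad v\in E .
\end{equation}
So the coefficients of $Y(v,x)w$, for $v\in E$ and $w\in L(\lambda)$, span a
submodule. Suppose that all $f_{v}(\lambda)$ vanish. Write $w=uv_{\lambda}$ with
$u\in U(\fn_{-})$ and move $u$ to the left using (\ref{primary}). This shows
that the submodule lies in $\fn_{-}L(\lambda)$, so it is zero. By (V1),
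$\lambda\in\cD$. The converse is clear.

An element of $E$ is a combination of monomials with at most $nq$ factors.
Hence (V3) gives the bound on the degree.

Choose $\lambda$ of level $\ell$ without integral roots, so that
$M(\lambda)=L(\lambda)$. It remains to show that $Y(v,x)v_{\lambda}\ne0$ for
$v\ne0$. Filter $M(\lambda)$ by the number of factors from $\hg^{[\mu]}_{-}$.
The modes $a(m)$ with $m\ge0$ preserve this filtration. Let $a$ run through an
eigenbasis of $\mu$. The leading Poincar\'e--Birkhoff--Witt term of $v$ is a
nonzero polynomial in the $a(-j-1)$. By (V3), the leading term of
$Y(v,x)v_{\lambda}$ is obtained from it by the substitution
$$a(-j-1)\mapsto\frac{1}{j!}\partial_{x}^{j}\sum_{m<0}a(m)x^{-m-1},$$
where the $a(m)$ are now independent commuting variables. Specialize these
variables to numbers, almost all zero. Each sum becomes an arbitrary polynomial
times a fixed power of $x$, so any finite number of its derivatives at $x=1$ can
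be prescribed. The leading term is therefore nonzero.
\epfv

\begin{lemma}\label{base}
In type $A_{2N}^{(2)}$ with $p$ odd, $\ell\varpi\in\cD$. In the other twisted
types, $\ell\Lambda_{j}\in\cD$ whenever $a_{j}^{\vee}=1$.
\end{lemma}
\pf
The top of $L(\ell\varpi)$ is the trivial $\g^{\mu}$-module. By
(\ref{primary}), $v\mapsto f_{v}(\ell\varpi)$ is a $\g^{\mu}$-invariant
functional on $E$. So $\ell\varpi\in\cD$ if $E^{\g^{\mu}}=0$. We check this case
by case.

For $\g=\fsl(V)$ we have $\End(S^{n}V)\cong E\oplus\End(S^{n-1}V)$, so
$$\dim E^{\g^{\mu}}=\dim\End_{\g^{\mu}}(S^{n}V)-\dim\End_{\g^{\mu}}(S^{n-1}V).$$
For $\g^{\mu}=\mathfrak{sp}(V)$ this is $1-1=0$. For $\g^{\mu}=\fso_{2N+1}$ it
is $\lfloor n/2\rfloor-\lfloor(n-1)/2\rfloor$, which is $0$ because $n=p-2N$ is
odd.

For $\fso_{2N+2}\supset\fso_{2N+1}$, the module $E$ has highest weight
$(n,n,0,\dots,0)$. The constituents of its restriction have highest weights
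$(n,j,0,\dots,0)$ with $0\le j\le n$, and none is trivial.

The two remaining cases use the table in \cite{Kr}. For
$\fso_{8}\supset\fso_{7}\supset G_{2}$, an irreducible $\fso_{7}$-module has a
$G_{2}$-invariant vector only if its highest weight is a multiple of
$(\frac12,\frac12,\frac12)$. This excludes $(n,j,0)$. For $E_{6}\supset F_{4}$,
there is an invariant vector only if the highest weight is a combination of the
two minuscule fundamental weights. This excludes $n\theta$.

Outside type $A_{2N}^{(2)}$, each node $j$ with $a_{j}^{\vee}=1$ is the image of
the node $0$ under an automorphism of the twisted affine diagram. By
\cite[Theorem 8.6]{K}, $\sigma=\sigma_{I\setminus\{j\}}$ is conjugate to $\mu$.
So the irreducible $\hg^{[\sigma]}$-module of level $\ell$ with a vector
annihilated by $\hg^{[\sigma]}_{+}$ and $\g^{\sigma}$ descends. Under $\phi$,
this vector is annihilated by all $e_{i}$ and by the $f_{i}$ with $i\ne j$. The
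module is therefore $L(\ell\Lambda_{j})$.
\epfv

\begin{prop}\label{existence}
We have $\cP_{\ell}^{\mu}\subset\cD_{\ell}$, and the weights in
$\cP_{\ell}^{\mu}$ are admissible.
\end{prop}
\pf
Let $\lambda\in\cP_{\ell}^{\mu}$. Suppose first that the type is not
$A_{2N}^{(2)}$. The integers $q\ell$ and $q$ are coprime, so $aq\ell+bq=1$ for
some $a,b\in\Z$. Then $\eta=aq\lambda+bq\Lambda_{0}\in P$ has level $1$, and
$$\ell\eta-\lambda=b(q\ell\Lambda_{0}-q\lambda)\in P .$$
An integral weight of level $1$ is conjugate under $\cW$ to a dominant one,
that is, to some $\Lambda_{j}$ with $a_{j}^{\vee}=1$. Thus
$\lambda\in\cW(\ell\Lambda_{j})+P$. By Lemma \ref{base} and Corollary
\ref{orbit}, $\lambda\in\cD$.

Now consider type $A_{2N}^{(2)}$. If $p$ is even, then $q$ is odd, and replacing
$\lambda$ by $\lambda+\Lambda_{N}$ replaces $p$ by $p+q$. By Proposition
\ref{translation}, we may thus assume that $p$ is odd. Then
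$q\ell\equiv q-1\pmod 2$. In the coordinates (\ref{coordinates}), the conditions
(\ref{congruence}) say that every $x_{i}$ lies in $\frac1q\Z=\Z+\ell\Z$. The
reflection $s_{0}$ acts by $x_{1}\mapsto\ell-x_{1}$, so $\cW$ contains the
translations by $\ell\Z^{N}$. Hence $\lambda\in\cW(\ell\varpi)+P$, and again
$\lambda\in\cD$.

The weights $\ell\Lambda_{j}$ and $\ell\varpi$ have $N$ labels equal to $0$.
So the integral coroots of $\lambda$ span $\hat{\ft}$ modulo $\C\bk$. If
$\beta^{\vee}$ is an integral coroot, so is $\beta^{\vee}+2q\bk$. Thus they span
$\hat{\ft}$.
\epfv

\subsection{The case $\g=\fsl_{3}$}

\begin{prop}\label{sl3}
In type $A_{2}^{(2)}$, each $\lambda\in\cD$ satisfies (\ref{congruence}), and
neither of its labels is a negative integer.
\end{prop}
\pf
The weights of level $\ell$ form a line, with coordinate $z=\lambda_{1}+1$.
By Lemma \ref{polynomials},
\begin{equation}\label{bound}
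|\cD_{\ell}|\le q(p-2).
\end{equation}
The values of $\lambda+\rho$ on the positive real coroots are
\begin{equation}\label{values}
c_{k}(z+k\kappa)\quad(k\ge0),\qquad c_{k}(-z+k\kappa)\quad(k\ge1),
\end{equation}
where $c_{k}=1$ for $k$ even and $c_{k}=\frac12$ for $k$ odd. The weights of
level $\ell$ in $\cW\lambda+P$ are those with coordinate in
$\pm z+2\Z+2\kappa\Z=\pm z+\frac2q\Z$.

We first prove (\ref{congruence}). Adding $\Lambda_{1}$ to $\lambda$ if
necessary, we may assume that $p$ is odd. Then (\ref{congruence}) says that
$qz\in q+2\Z$. If $qz\notin\Z$, the weights with coordinate in $z+\frac2q\Z$
have no integral roots. They all lie in $\cD$ by Corollary \ref{orbit},
contradicting (\ref{bound}).

Suppose that $qz\in q+1+2\Z$. Consider the $q(p-1)$ distinct numbers
$$z'=2a-m\kappa,\qquad 0<a<p,\quad 0\le m<2q,\quad m\equiv q+1\pmod 2 ,$$
where $a,m\in\Z$. They lie in $z+\frac2q\Z$. We claim that the corresponding
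weights are regular dominant. If $c_{k}(\pm z'+k\kappa)$ is an integer, then
$k=\pm m+jq$ for some $j\in\Z$, and $\pm z'+k\kappa=\pm2a+jp$. If $j$ were odd,
then $k$ and $\pm2a+jp$ would both be odd, which is impossible. So $j$ is even.
The ranges of $k$ in (\ref{values}) give $j\ge0$ for the upper sign and $j\ge2$
for the lower sign. In both cases $\pm2a+jp>0$, as claimed. By Corollary
\ref{orbit}, these $q(p-1)$ weights lie in $\cD$. This contradicts
(\ref{bound}) and proves (\ref{congruence}).

Now suppose that $\lambda\in\cD$ has a negative integer label $\lambda_{i}$.
Adding a multiple of $\Lambda_{i}$, we may assume that $\lambda_{i}=-1$. Choose
$\Lambda\in P_{+}$ such that $\nu=\lambda+\Lambda$ is regular dominant and the
numerator $p$ belonging to its level is odd. From here on, $\ell$, $\kappa$ and
$p$ refer to the level of $\nu$. For $S=\{i\}$, the module $L_{S}(\lambda)$ is a
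Verma module. So
$$L_{S}(\lambda)\otimes L_{S}(\Lambda)\subset
\Omega_{S}(L(\lambda)\otimes L(\Lambda))$$
has irreducible subquotients with highest weights $\nu$ and
$\lambda+s_{i}\Lambda=s_{i}\cdot\nu$. By Proposition \ref{translation} and Lemma
\ref{ideal}, both weights lie in $\cD$. Thus $|D(\nu)|\ge2$.

Consider the weights $\nu'$ of level $\ell$ with coordinates
$$z'=a-m\kappa,\qquad 0<a<p,\quad 0\le m<q,\quad aq+m\equiv q\pmod 2 .$$
Since $p$ is odd, there are $q(p-1)/2$ of them. They satisfy $qz'\in q+2\Z$,
and so does the coordinate of $\nu$, by the first part of the proof. So they lie
in $\cW\nu+P$. They are regular dominant, because the integers among the numbers
$\pm z'+k\kappa$ in (\ref{values}) are $a+jp$ with $j\ge0$ and $-a+jp$ with
$j\ge1$. By Corollary \ref{orbit}, $|D(\nu')|\ge2$ for each $\nu'$. The orbits
$\cW(\nu')\cdot\nu'$ are free, and they are disjoint because each contains only
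one regular dominant weight. Hence $|\cD_{\ell}|\ge q(p-1)$, contradicting
(\ref{bound}).
\epfv

\subsection{The classification}

We recall a theorem of Arakawa. Let $\mathfrak{c}\oplus\fm$ be a parabolic
subalgebra of the simply laced algebra $\g$, with nilradical $\fm$. Let
$\fs=[\mathfrak{c},\mathfrak{c}]$ have simple ideals $\fs_{j}$, with dual
Coxeter numbers $h_{j}^{\vee}$. Let $\bigwedge$ be the vertex superalgebra of
free fermions $\psi_{a}$ $(a\in\fm)$ of weight $1$ and $\psi^{*}_{b}$
$(b\in\fm^{*})$ of weight $0$. For dual bases $\{a_{k}\}$ and $\{b_{k}\}$ of
$\fm$ and $\fm^{*}$, and for $a\in\fs$, define elements of weight $1$ of
$C=L(\ell,0)\otimes\bigwedge$ by the normally ordered products
$$Q=\sum_{k}a_{k}\psi^{*}_{b_{k}}
-\frac12\sum_{j,k}\psi^{*}_{b_{j}}\psi^{*}_{b_{k}}\psi_{[a_{j},a_{k}]},\qquad
\tilde{a}=a+\sum_{k}\psi_{[a,a_{k}]}\psi^{*}_{b_{k}} .$$
Then $Q_{(0)}Q=0$ and $Q_{(0)}\tilde{a}=0$. The cohomology $H(C)$ of $Q_{(0)}$
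is a vertex superalgebra. By \cite[Theorem 7.5]{A1}, the map
$a\mapsto\tilde{a}$ defines a homomorphism
\begin{equation}\label{semi-infinite}
\bigotimes_{j}L_{\fs_{j}}(\kappa-h_{j}^{\vee},0)\to H(C)
\end{equation}
from the tensor product of the {\it simple} affine vertex operator algebras of
the $\fs_{j}$.

\begin{prop}\label{labels}
Each $\lambda\in\cD_{\ell}$ satisfies (\ref{congruence}), and none of its labels
is a negative integer. The set $\cD_{\ell}$ is finite.
\end{prop}
\pf
Fix $i\in I$ and put $\sigma=\sigma_{\{i\}}$. Let $\ft_{i}$ be the kernel of
$\alpha_{i}$ in $\ft$. By Proposition \ref{reduction},
$\g^{\sigma}=\ft_{i}\oplus\langle E_{i},H_{i},F_{i}\rangle$. Let $\mathfrak{c}$
be the centralizer of $\ft_{i}$ in $\g$. Let $\fm$ be the sum of the eigenspaces
with positive eigenvalue of a generic real element of $\ft_{i}$. Then
$\mathfrak{c}\oplus\fm$ is parabolic, both summands are stable under $\sigma$,
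and
$$\fm^{\sigma}=0,\qquad\fs^{\sigma}=\langle E_{i},H_{i},F_{i}\rangle .$$
For $i\ge1$, the Dynkin diagram of $\fs$ is the $\mu$-orbit of simple roots of
$\g$ lying over $\alpha_{i}$. For $i=0$, the restriction of $\alpha_{0}$ to
$\ft$ is proportional to a short root of $\g^{\mu}$. So $\fs$ is conjugate to
one of the preceding subalgebras by an automorphism commuting with $\mu$. Since
$\mu^{-1}\sigma$ acts on $\fs$ by an inner automorphism, there are two cases.
\begin{enumerate}
\item[(a)] The type is $A_{2N}^{(2)}$ and $i\in\{0,N\}$. Then
$\fs\cong\fsl_{3}$ and $\sigma|_{\fs}$ is outer.
\item[(b)] Otherwise $\fs\cong\fsl_{2}^{\oplus r}$ and $\sigma$ permutes the
summands cyclically. Since $\dim\fs^{\sigma}=3$, we have $\sigma^{r}=1$ on
$\fs$.
\end{enumerate}

The automorphism $\sigma$ acts on $C$, fixes $Q$ and commutes with
(\ref{semi-infinite}). Let $\bigwedge_{\sigma}$ be the $\sigma$-twisted Fock
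module for $\bigwedge$, generated by an even vector $u_{0}$ annihilated by the
modes of negative degree. Since $\fm^{\sigma}=0$, no fermionic mode has degree
$0$. So $\bigwedge_{\sigma}$ is nonnegatively graded, with $\C u_{0}$ in degree
$0$.

View $L(\lambda)$ as a $\sigma$-twisted $L(\ell,0)$-module and put
$X=L(\lambda)\otimes\bigwedge_{\sigma}$. This is a $\sigma$-twisted $C$-module.
The commutator formula gives $Q_{(0)}^{2}=0$ and
$[Q_{(0)},Y(v,x)]=Y(Q_{(0)}v,x)$ on $X$. So the cohomology $H(X)$ is a
$\sigma$-twisted module for $H(C)$, and hence for the left-hand side of
(\ref{semi-infinite}).

The module $X$ is nonnegatively graded. Its part of degree $0$ is
$L_{\{i\}}(\lambda)\otimes u_{0}$, which is purely even. The operator $Q_{(0)}$
is odd and has degree $0$, so this part survives in $H(X)$. Let $u\ne0$ be the
class of $v_{\lambda}\otimes u_{0}$. It is annihilated by
$\hat{\fs}^{[\sigma]}_{+}$ for reasons of degree. The simple Lie algebra
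$\fs^{\sigma}$ acts trivially on the line $\C u_{0}$, and $\phi$ sends
$E_{i}(0)$ and $H_{i}(0)$ to $e_{i}$ and $\alpha_{i}^{\vee}$. Therefore
$$\tilde{E}_{i}(0)u=0,\qquad\tilde{H}_{i}(0)u=\lambda_{i}u .$$

In case (b), $H(X)$ is a module for $L_{\fsl_{2}}(\kappa-2,0)^{\otimes r}$
twisted by the cyclic permutation. Multiplying mode indices by $r$ identifies
$\hat{\fs}^{[\sigma]}$ with $\widehat{\fsl}_{2}$. By the main theorem of
\cite{BDM}, this makes $H(X)$ a weak $L_{\fsl_{2}}(\kappa-2,0)$-module, and $u$
is a highest weight vector in it. By \cite{AM},
$$\lambda_{i}+1=a-m\kappa\quad\text{for integers }0<a<p,\ \ 0\le m<q .$$
Thus $q\lambda_{i}\in\Z$ and $\lambda_{i}$ is not a negative integer.

In case (a), apply Proposition \ref{reduction} to $\fs$ and $\sigma|_{\fs}$.
It identifies $\hat{\fs}^{[\sigma]}$ with the algebra of type $A_{2}^{(2)}$, with
$S=\{j\}$ for some $j\in\{0,1\}$. After an inner automorphism of $\fs^{\sigma}$,
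the elements $E_{i}(0)$ and $F_{i}(0)$ become the Chevalley generators at $j$.
The number $(H_{i},H_{i})$ is $2$ for $i=0$ and $8$ for $i=N$, and the form of
$\g$ restricts to the normalized form of $\fs$. So $j=0$ if $i=0$, and $j=1$ if
$i=N$. Hence $\lambda_{i}$ is the $j$-th label of a descending highest weight
module of type $A_{2}^{(2)}$ and level $\kappa-3$. Proposition \ref{sl3}, with
the same $p$ and $q$, gives the assertions about $\lambda_{i}$.

In case (b) by the displayed formula, and in case (a) by (\ref{bound}),
$\lambda_{i}$ has only finitely many possible values.
\epfv

\begin{thm}\label{classification}
Let $\mu$ be a diagram automorphism and $\ell$ an admissible level. The
$\hg^{[\mu]}$-module $L(\lambda)$ of level $\ell$ is a weak $\mu$-twisted
$L(\ell,0)$-module if and only if $\lambda\in\cP_{\ell}^{\mu}$. This set is
finite and consists of admissible weights.
\end{thm}
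\pf
For $\mu=1$ this is the Main Theorem of \cite{A2}. Let $\mu\ne1$. By
Propositions \ref{existence} and \ref{labels}, it remains to show that each
$\lambda\in\cD_{\ell}$ is regular dominant.

If not, choose $\lambda\in\cD_{\ell}$ and a positive real root $\beta$ with
$(\lambda+\rho)(\beta^{\vee})\in-\N$, where the height of $\beta$ is minimal
among all such pairs. By Proposition \ref{labels}, $\beta$ is not simple. Choose
$i$ with $\alpha_{i}(\beta^{\vee})>0$. Then $\gamma=s_{i}\beta$ is positive and
has smaller height. If $\lambda_{i}\notin\Z$, the pair
$(s_{i}\cdot\lambda,\gamma)$ contradicts minimality, by Lemma \ref{reflection}.
Otherwise $\lambda_{i}\in\N$, and
$$(\lambda+\rho)(\gamma^{\vee})
=(\lambda+\rho)(\beta^{\vee})-\alpha_{i}(\beta^{\vee})(\lambda_{i}+1)\in-\N .$$
Then the pair $(\lambda,\gamma)$ contradicts minimality.
\epfv

Part 2 of the next corollary, together with the finiteness of
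$\cP_{\ell}^{\mu}$, is the statement conjectured in \cite{Kan}.

\begin{cor}\label{category-O}
Let $W\ne0$ be a descending module of level $\ell$.
\begin{enumerate}
\item If $W$ is a highest weight module, it is irreducible.
\item If $W$ is in $\cO$, it is a direct sum of modules $L(\lambda)$ with
$\lambda\in\cP_{\ell}^{\mu}$.
\item The $\hat{\ft}$-module $\Omega_{\emptyset}(W)$ contains no nonsplit
extension of a one-dimensional module by itself.
\end{enumerate}
\end{cor}
\pf
Decompose a descending module in $\cO$ into its components. By Theorem
\ref{classification}, all irreducible subquotients of one component are
isomorphic to $L(\lambda)$, where $\lambda$ is the unique regular dominant
weight in the corresponding orbit. Their number is the dimension of the
$\lambda$-weight space. This proves Part 1. It also shows that the
$\lambda$-weight space consists of singular vectors and generates the component.
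Part 2 follows.

An extension as in Part 3 would generate an extension of one highest weight
module by another with the same highest weight $\lambda$. By Part 1, this is a
self-extension of $L(\lambda)$, on which $d$ acts as $-L(0)$. Since $\lambda$ is
admissible, it splits over $\hg^{[\mu]}$ by \cite[Theorem 0.1]{GK}. This is a
contradiction.
\epfv

\section{Lower-bounded and grading-restricted modules at admissible levels}

Let $g$ be any automorphism, and fix $\mu$, $S$ and $\phi$ as in Proposition
\ref{reduction}. We drop the subscript $S$ from $U_{S}$, $\cI_{S}$,
$\Omega_{S}$, $\Ind_{S}$ and $\mathcal{F}_{S}$. Thus
$U=U(\hg^{[g]}_{0})/(\bk-\ell)$, and $\Omega(W)$ is the subspace annihilated by
$\hg^{[g]}_{+}$. The algebra $U$ is the enveloping algebra of a reductive Lie
algebra. Let $Z$ be its center and put $\cA=U/\cI$. For
$\lambda\in\cP_{\ell}^{\mu}$, let $\cJ_{\lambda}\subset U$ be the annihilator of
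$L_{S}(\lambda)$ and put $\fz_{\lambda}=\cJ_{\lambda}\cap Z$. Let $\mathbf{J}$
be the finite set of these ideals $\cJ_{\lambda}$.

Let $\mathcal{H}_{\lambda}$ be the category of finitely generated $U$-bimodules
$B$ such that $B\fz_{\lambda}=0$ and the adjoint action on $B$ is a direct sum
of finite-dimensional irreducible modules. The weight $\lambda$ is regular
dominant for $\fl_{S}$. By a theorem of Bernstein and Gelfand
\cite[Theorem 5.9]{BG}, the functor
\begin{equation}\label{BG}
B\mapsto B\otimes_{U}M_{S}(\lambda)
\end{equation}
is therefore exact and fully faithful on $\mathcal{H}_{\lambda}$.

\begin{thm}\label{zhu}
The algebras $U/\cJ$, $\cJ\in\mathbf{J}$, are simple, and
$\cA\cong\prod_{\cJ\in\mathbf{J}}U/\cJ$.
\end{thm}
\pf
Let $\lambda\in\cP_{\ell}^{\mu}$. By Theorem \ref{classification} and Corollary
\ref{category-O},
\begin{equation}\label{F-verma}
\mathcal{F}(M_{S}(\lambda))=\mathcal{F}(L_{S}(\lambda))=L(\lambda).
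\end{equation}
Taking degree $0$, we see that (\ref{BG}) sends
$B_{\lambda}=U/(\cI+U\fz_{\lambda})$ to $L_{S}(\lambda)$. So $B_{\lambda}$ is a
simple bimodule, and $\cI+U\fz_{\lambda}=\cJ_{\lambda}$ is a maximal ideal.

Every primitive ideal of $U$ is the annihilator of an irreducible highest weight
module \cite{Du}. By Lemma \ref{ideal} and Theorem \ref{classification}, the
primitive ideals containing $\cI$ are those in $\mathbf{J}$. Their intersection
is nilpotent modulo $\cI$ \cite[3.1.15]{Di}. By the Chinese remainder theorem
for $Z$, the algebra $\cA$ is a product of algebras $\cA_{\lambda}$, one for each
of the distinct ideals $\fz_{\lambda}$, such that $\fz_{\lambda}$ is nilpotent
in $\cA_{\lambda}$ and $\cA_{\lambda}/\fz_{\lambda}\cA_{\lambda}=B_{\lambda}$.
We must show that the image $\bar{Z}$ of $Z$ in $\cA_{\lambda}$ is $\C$.

If not, the Artinian local ring $\bar{Z}$ has a quotient
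$R=\C[\varepsilon]/(\varepsilon^{2})$. Put $B=\cA_{\lambda}\otimes_{\bar{Z}}R$.
The ring $\bar{Z}$ is the space of adjoint invariants of $\cA_{\lambda}$, so it
is a direct summand as a $\bar{Z}$-module. Hence $\varepsilon B\ne0$. Since
$B/\varepsilon B=B_{\lambda}$ is simple, we get an exact sequence
$$0\to B_{\lambda}\to B\to B_{\lambda}\to0 .$$
As $\lambda$ is regular, the homomorphism $Z\to R$ is the central character of a
weight $\lambda+\varepsilon\xi$, where $\xi\ne0$ has level $0$. Let $M_{R}$ be
the Verma module with this highest weight. It is a module for
$U_{R}=U\otimes_{Z}R$. Since $U$ is free over $Z$ \cite[8.2.4]{Di}, both $U_{R}$
and $M_{R}$ are free over $R$. Consequently
$$\Tor_{1}^{U_{R}}(B_{\lambda},M_{R})
=\Tor_{1}^{U/U\fz_{\lambda}}(B_{\lambda},M_{S}(\lambda))=0 .$$
The last equality is the exactness of (\ref{BG}), applied to the inclusion of
$\cJ_{\lambda}/U\fz_{\lambda}$ in $U/U\fz_{\lambda}$.

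So $T=B\otimes_{U_{R}}M_{R}$ is an extension of $L_{S}(\lambda)$ by itself. It
is a quotient of $M_{R}$, and it must contain the whole two-dimensional top of
$M_{R}$. Since $\cI T=0$, it embeds in $\Omega(\mathcal{F}(T))$. This
contradicts Part 3 of Corollary \ref{category-O}.
\epfv

For a $U$-module $T$, let $\mathcal{L}(T)$ be the quotient of $\Ind(T)$ by the
largest graded submodule with zero part in degree $0$. Its definition involves
only the Lie algebra $\hg^{[g]}$.

\begin{prop}\label{no-singular}
For every $\cA$-module $T$, we have $\Omega(\mathcal{F}(T))=T$. Hence
$\mathcal{F}(T)=\mathcal{L}(T)$.
\end{prop}
\pf
By Theorem \ref{zhu}, we may assume that $T$ is a module for
$B=U/\cJ_{\lambda}$. For $k>0$, let $K$ be the dual of the finite-dimensional
$\fl_{S}$-module $U(\fu_{S}^{+})_{k}$. The action of $U(\fu_{S}^{+})_{k}$
defines an $\fl_{S}$-module map
$$\varphi_{T}:\mathcal{F}(T)_{k}\to K\otimes T .$$
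It is enough to show that $\varphi_{T}$ is injective. We have
$\varphi_{T}=\varphi_{B}\otimes_{U}T$, so it suffices to show that $\varphi_{B}$
is a split injection of bimodules.

The map $\varphi_{B}$ is a morphism in $\mathcal{H}_{\lambda}$. By
(\ref{F-verma}), the functor (\ref{BG}) sends it to the map
$L(\lambda)_{k}\to K\otimes L_{S}(\lambda)$, which is injective because
$L(\lambda)$ is irreducible. Since (\ref{BG}) is fully faithful, it remains to
show that $K\otimes L_{S}(\lambda)$ is completely reducible.

Up to a one-dimensional factor, each irreducible summand of $K$ is
$L_{S}(\Lambda)$ for some $\Lambda\in P_{+}$. By Proposition \ref{translation}
and Corollary \ref{category-O}, $L(\lambda)\otimes L(\Lambda)$ is a direct sum
of irreducible highest weight modules. So
$\Omega(L(\lambda)\otimes L(\Lambda))$ is completely reducible, and so is its
submodule $L_{S}(\lambda)\otimes L_{S}(\Lambda)$.
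\epfv

Let $\cC$ be the category of weak $g$-twisted $L(\ell,0)$-modules in which each
vector is annihilated by $U(\fu_{S}^{+})_{k}$ for all large $k$. Every nonzero
$W\in\cC$ has $\Omega(W)\ne0$. We have
\begin{equation}\label{L0}
[L(0),a(n)]=-na(n)-(\cN_{g}a)(n).
\end{equation}
So $U(\fu_{S}^{+})_{k}$ lowers the real part of the conformal weight by at least
a fixed positive multiple of $k$, and $\cC$ contains all lower-bounded
generalized modules. By the twisted Sugawara formula
\cite[Subsection 4.2]{H2}, $L(0)$ acts on $\Omega(W)$ as an element
$c_{g}\in U$ independent of $W$. If $g$ has finite order, $c_{g}$ is central by
(\ref{L0}).

\begin{thm}\label{equivalence}
The functors $\Omega$ and $\mathcal{L}$ are mutually inverse equivalences
between $\cC$ and the category of all modules for
$\prod_{\cJ\in\mathbf{J}}U/\cJ$. In particular, every lower-bounded generalized
$g$-twisted $L(\ell,0)$-module $W$ is equivalent to $\mathcal{L}(\Omega(W))$.
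\end{thm}
\pf
Let $W\in\cC$ and let $T$ be a $U$-submodule of $\Omega(W)$. By Proposition
\ref{no-singular}, the kernel of $\mathcal{F}(T)\to W$ has no nonzero vector
annihilated by $\hg^{[g]}_{+}$, so it is zero. Thus, for any automorphism $g$,
\begin{equation}\label{generated}
\text{if $T$ generates $W$, then $W\cong\mathcal{F}(T)$ and $\Omega(W)=T$.}
\end{equation}
It remains to show that $\Omega(W)$ generates $W$. This depends only on
$(\mu,S)$, so we may take $g=\sigma=\sigma_{S}$, of order $t$.

Define $W^{0}=0$, and let $W^{k}/W^{k-1}$ be the submodule generated by
$\Omega(W/W^{k-1})$. A vector annihilated by $U(\fu_{S}^{+})_{j}$ for all
$j\ge k$ lies in $W^{k}$. So the $W^{k}$ exhaust $W$. By Theorem \ref{zhu},
$c_{\sigma}$ acts semisimply on every $\cA$-module, with eigenvalues in a fixed
finite set. Hence $L(0)$ is locally finite on $W$, with eigenvalues in finitely
many sets $c+\frac1t\N$. Passing to a direct summand, we may assume that
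$W=\bigoplus_{k\in\N}W(k)$, where $W(k)$ is the generalized eigenspace for
$c+k/t$.

Let $K$ be the largest graded submodule of $W$ with $K(0)=0$, and put $X=W/K$.
Then $\Omega(X)=X(0)$. The contragredient $X'=\bigoplus_{k}X(k)^{*}$ is a
$\sigma^{-1}$-twisted $L(\ell,0)$-module \cite[Section 3]{DLM}, on which $a(m)$
acts as minus the transpose of $a(-m)$. For $k>0$, a homogeneous basis of
$\hg^{[\sigma]}_{+}$ defines an injection of $X(k)$ into a finite direct sum of
spaces $X(j)$ with $j<k$. Its transpose is surjective. So $X'$ is generated by
$X'(0)$. By (\ref{generated}) for $\sigma^{-1}$, we have $\Omega(X')=X'(0)$.
This says that for $k>0$ no nonzero functional on $X(k)$ vanishes on
$X(k)\cap\hg^{[\sigma]}_{-}X$. So $X$ is generated by $X(0)$.

Thus $W$ is the sum of $K$ and the submodule generated by
$W(0)\subset\Omega(W)$. Repeat the argument with $K$, whose grading starts in
degree $1$. After $k+1$ steps, $W(k)$ lies in the submodule generated by
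$\Omega(W)$.
\epfv

We can now determine the universal modules. Let $M$ be a vector space with a
locally finite operator $L_{M}(0)$ whose eigenvalues have real parts bounded
below. The module $\Mlb$ is universal for linear maps $M\to\Omega(W)$
intertwining $L_{M}(0)$ and $L(0)$, where $W$ is a lower-bounded generalized
$g$-twisted $L(\ell,0)$-module. If $M$ is a finite-dimensional
$\hg^{[g]}_{0}$-module of level $\ell$, the module $\Mgr$ is universal for
$\hg^{[g]}_{0}$-module maps $M\to\Omega(W)$. These are the universal properties
in \cite[Theorem 5.8]{H2}, and they make sense at every admissible level. By
(\ref{adjunction}),
\begin{equation}\label{universal}
\Mlb=\mathcal{F}(U\otimes_{\C[c]}M),\qquad\Mgr=\mathcal{F}(M),
\end{equation}
where the variable $c$ acts on $M$ as $L_{M}(0)$ and on $U$ by right
multiplication by $c_{g}$. By (\ref{L0}) and the Poincar\'e--Birkhoff--Witt
theorem, the first module is lower bounded and the second is grading restricted.
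A compatible action of $g$ on $M$, as in \cite{H2}, extends uniquely to them.
Put
$$\cP_{\ell}^{[g]}=\{\lambda\in\cP_{\ell}^{\mu}\mid
\lambda_{i}\in\N\text{ for all }i\in S\}.$$

\begin{thm}\label{main}
Let $\g$ be simple, $\ell$ an admissible level and $g$ any automorphism of $\g$.
\begin{enumerate}
\item The universal lower-bounded generalized $g$-twisted $L(\ell,0)$-module is
$$\Mlb\cong\bigoplus_{\cJ\in\mathbf{J}}
\mathcal{L}\bigl((U/\cJ)\otimes_{\C[c]}M\bigr).$$
\item The universal grading-restricted generalized $g$-twisted
$L(\ell,0)$-module is
$$\Mgr\cong\bigoplus_{\lambda\in\cP_{\ell}^{[g]}}L(\lambda)^{\oplus m_{\lambda}},
\qquad m_{\lambda}=\dim\Hom_{\hg^{[g]}_{0}}(M,L_{S}(\lambda)).$$
\item Assume that $g$ has no positive real eigenvalue other than $1$ on $\g$;
for example, $g$ has finite order or is unipotent. Then every grading-restricted
generalized $g$-twisted $L(\ell,0)$-module is a finite direct sum of modules
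$L(\lambda)$ with $\lambda\in\cP_{\ell}^{[g]}$.
\end{enumerate}
\end{thm}
\pf
For every $U$-module $T$, Lemma \ref{ideal}, (\ref{adjunction}), Theorem
\ref{zhu} and Proposition \ref{no-singular} give
$$\mathcal{F}(T)=\mathcal{F}(T/\cI T)
=\bigoplus_{\cJ\in\mathbf{J}}\mathcal{L}(T/\cJ T).$$
With (\ref{universal}), this proves Part 1.

The simple algebra $U/\cJ_{\lambda}$ has a nonzero finite-dimensional module
only if it is a matrix algebra. This happens exactly when $L_{S}(\lambda)$ is
finite-dimensional, that is, when $\lambda\in\cP_{\ell}^{[g]}$. So each
finite-dimensional $\cA$-module is a direct sum of such modules
$L_{S}(\lambda)$. The multiplicity of $L_{S}(\lambda)$ in $M/\cI M$ is
$m_{\lambda}$, and Part 2 follows from (\ref{F-verma}).

Under the assumption of Part 3, $\hg^{[g]}_{0}$ is spanned by $\bk$ and elements
$a(0)$. So it preserves the generalized eigenspaces of $L(0)$. If $W$ is grading
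restricted, $\Omega(W)$ is thus a direct sum of finite-dimensional
$\cA$-modules. By Theorem \ref{equivalence}, $W$ is a direct sum of modules
$L(\lambda)$ with $\lambda\in\cP_{\ell}^{[g]}$. This set is finite, and grading
restriction makes each multiplicity finite.
\epfv

\begin{rema}
{\rm In type $A_{2N}^{(2)}$ with $g=\mu$ and $\ell=-N-\frac12$, the set
$\cP_{\ell}^{[g]}$ has two elements. Their labels are
$\lambda_{1}=\cdots=\lambda_{N-1}=0$ and $\lambda_{N}\in\{0,1\}$. This agrees
with the two irreducible ordinary twisted modules found in \cite{Kan}. In the
same type, if $q$ is even and $0\in S$, then $\cP_{\ell}^{[g]}$ is empty by
(\ref{congruence}). So $L(\ell,0)$ has no nonzero grading-restricted module
twisted by the finite-order automorphism $\sigma_{S}$.}
\end{rema}

\end{document}
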